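\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\Adot}{\mathbf A^\bullet}
\newcommand{\Bdot}{\mathbf B^\bullet}
\newcommand{\Fdot}{\mathbf F^\bullet}
\newcommand{\Gdot}{\mathbf G^\bullet}
\newcommand{\strat}{{\mathfrak S}}
\newcommand{\lf}{{\mathfrak l}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Iterated Vanishing Cycles and the Critical Points of a Product}
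\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip = 14pt

\maketitle

\begin{abstract}
Let $\Adot$ be a bounded, constructible complex, and let $f$ and $g$ be complex analytic functions. A theorem of Massey writes the stalk cohomology of $\phi_g[-1]\phi_f[-1]\Adot$ as a direct sum of the vanishing cycles along a generic $\sigma f+\lambda g$ and Morse modules of $\Adot$, counted by the relative polar curve. We give a direct proof, in full generality, in which the summands come from the critical points of the single function $(1-f/\rho)(1-g/\eta)$.
\end{abstract}

\sloppy

\section{Introduction}\label{sec:intro}

\footnotetext[1]{AMS subject classifications: 32S60, 32S30, 32S55\newline Keywords: iterated vanishing cycles, relative polar curve, Morse modules, micro-support}

The vanishing cycles of one function measure the cohomology of a small neighborhood modulo a nearby fiber. The iterated vanishing cycles of two functions measure the cohomology of a small neighborhood modulo two nearby fibers, $f=\rho$ and $g=\eta$, where $0<\rho\ll\eta\ll1$. But the union of these two fibers is one fiber of the product $(1-f/\rho)(1-g/\eta)$, and cohomology modulo one fiber splits as a direct sum over the critical values. In this paper, we show that this splitting is the main theorem of Massey's paper \cite{vanvan}.

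\medskip

We first fix the notation needed to state that theorem. Let $\U$ be an open subset of $\C^{n+1}$, let $X$ be a closed analytic subspace of $\U$ containing $\0$, and let $f$ and $g$ be the restrictions to $X$ of analytic functions $\tilde f,\tilde g:(\U,\0)\to(\C,0)$. Our base ring $R$ is regular, Noetherian, and of finite Krull dimension. Fix a complex analytic Whitney stratification $\strat$ of $X$ whose strata are connected; it costs nothing to assume that $\{\0\}$ is a stratum. Let $\Adot$ be a bounded, $\strat$-constructible complex of sheaves of $R$-modules.

A stratum $S$, with normal slice $\mathbb N_S$ and complex link $\mathbb L_S$, has {\it Morse modules}
$$m^k_S(\Adot):=\hyp^{k-\dim S}(\mathbb N_S,\mathbb L_S;\Adot),$$
and is {\it visible} if one of them is non-zero. We write $\strat^f_\0(\Adot)$ for the set of visible strata $S$ such that $\0\in\overline S$ and $f_{|_S}$ is not constant. When $R$ is a domain, $c_S(\Adot):=\sum_k(-1)^k\rank m^k_S(\Adot)$ is the coefficient attached to $S$ in the characteristic cycle.

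Each $S\in\strat^f_\0(\Adot)$ has a relative polar set (see Definition~\ref{def:polar}), and $\big|\Gamma_{f,\tilde g}(\Adot)\big|$ is the union of these sets. Under the hypothesis of the theorem, the germ of this union at $\0$ is a curve, or is empty, and each $S$ determines a polar cycle $\Gamma^1_{f,\tilde g}(S)=\sum_Cp_C(S)[C]$, where $C$ runs over the reduced branches of the germ. Let $a_C:=(C\cdot V(f))_\0$ and $b_C:=(C\cdot V(g))_\0$, with $b_C:=\infty$ if $C\subseteq V(g)$, and let
$$
\hat\delta_{f,\tilde g}(S):=\sum_Cp_C(S)\big(a_C-\min\{a_C,b_C\}\big).
$$
Branches inside $V(g)$ contribute zero, so this is the number defined in \cite{vanvan}.

\medskip

\noindent{\bf Theorem} (Massey, \cite{vanvan}). {\it If $\dim_\0V(f)\cap\big|\Gamma_{f,\tilde g}(\Adot)\big|\leq0$, then, for all but finitely many $[\sigma:\lambda]\in\Proj^1$ and all $k$,
$$
H^k(\phi_g[-1]\phi_f[-1]\Adot)_\0\cong H^k(\phi_{\sigma f+\lambda g}[-1]\Adot)_\0\ \oplus\bigoplus_{S\in\strat^f_\0(\Adot)}\big(m^k_S(\Adot)\otimes R^{\hat\delta_{f,\tilde g}(S)}\big).
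$$}

The complete statement, which includes the case where $\tilde g$ is a generic linear form, is Theorem~\ref{thm:main}.

\medskip

The only earlier proof of the full theorem that we know is the one in \cite{vanvan}. It starts with the generic linear case. For Euler characteristics, that case is imported from \cite{hypercohom}, or from \cite{ginsburg} and \cite{bmm}. Perverse cohomology then gives it over a field, and for general $R$ one redoes an argument of \cite{numcontrol} in the enriched intersection theory of \cite{singenrich}. Finally, a general $g$ is reduced to a linear one by means of the derived category discriminant of \cite{enrichpolar} and the calculation there of its Morse modules.

We assume none of those results. Our tools are the basic micro-support estimates, the local calculation of stratified Morse theory, and the existence of Thom stratifications. A single argument handles every $g$ and every $R$, and the formula for the characteristic cycle is a consequence. The product function has one critical point at the origin of the $(f,g)$-plane, which gives the first summand. It has $a_C-\min\{a_C,b_C\}$ further critical points on each branch $C$, which give the others.

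\medskip

Several ideas below are borrowed. Projecting to the plane by $(f,g)$ is L\^e's method \cite{leattach}, and pushing $\Adot$ forward by this map is Massey's \cite{enrichpolar}, \cite{vanvan}. The part of Massey's discriminant theorem that we need is reproved in Proposition~\ref{prop:push}. Lemma~\ref{lem:isolated} is Theorem 5.3 of \cite{micromorse}; we include its proof by Brieskorn's deformation argument \cite{brieskorn}, whose history in the stratified setting is given in \cite{maximtibar}. For generic linear $\lf$, Maxim, Rodriguez, and Wang \cite{mrw} relate the limits of the critical points of $f-t\lf$ to the characteristic cycle of the vanishing cycles. Tib\u ar \cite{tibar} counts those points by parameterizing the polar branches, and the count in our Step 2 is of the same kind. These last two works concern numbers, rather than modules. Products of affine functions are familiar as Morse functions in the study of hyperplane arrangements \cite{varchenko}. Here, the product replaces the tilting in the Cerf diagram of \cite{leperron} and \cite{caubel}, which was the motivation for \cite{vanvan}.

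\section{Disks and Isolated Critical Points}\label{sec:disks}

From now on, we extend $\Adot$ by zero to $\U$, and write $f$ and $g$ for $\tilde f$ and $\tilde g$. We identify a complex covector with its real part. For a complex $\Fdot$ and a locally closed set $Q$, $\Fdot_Q$ denotes the restriction to $Q$, extended by zero. We call $\Fdot$ locally constant if its cohomology sheaves are.

For a complex-valued function $h$, let
$$
\Phi_h\Fdot:=\big(R\Gamma_{\{\re h\geq0\}}\Fdot\big)_{|_{V(h)}}\qquad\text{and}\qquad\Phi^k_h(\Fdot)_z:=H^k\big(\Phi_{h-h(z)}\Fdot\big)_z.
$$
For analytic $h$ and complex analytically constructible $\Fdot$, we have $\Phi_h\Fdot\cong\phi_h[-1]\Fdot$; see \cite{kashsch}, Exercise VIII.13, or \cite{schurbook}. The functor $\Phi_h$ commutes with proper push-forwards. By the definition of the micro-support, $\Phi^*_h(\Fdot)_z=0$ unless $d_zh\in\ms(\Fdot)$, in which case we call $z$ a {\it critical point of $h$ for $\Fdot$}.

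\medskip

We use four facts from \cite{kashsch}: Propositions 5.4.4, 5.4.5, 5.4.8, and Corollary 5.4.19.

\begin{itemize}
\item[(A)] If a smooth map $\pi$ is proper on the support of $\Fdot$, then each covector in $\ms(R\pi_*\Fdot)$ pulls back, at some point of the fiber, to a covector in $\ms(\Fdot)$.

\item[(B)] A complex on $M\times N$ is locally a pull-back from $M$ if and only if the covectors in its micro-support have no $N$-component, and the micro-support of such a pull-back is the pull-back of the micro-support. In particular, $\Fdot$ is locally constant if and only if $\ms(\Fdot)$ lies in the zero section.

\item[(C)] Let $Q$ be closed and convex. Over an open set where no non-zero outward conormal of $Q$ lies in $\ms(\Fdot)$, each $\xi\in\ms(\Fdot_Q)$ satisfies $\xi+\nu\in\ms(\Fdot)$ for some outward conormal $\nu$. At interior points, $\nu=0$.

\item[(D)] If $\Fdot$ has compact support, and $\psi$ is a smooth real function with $d\psi\notin\ms(\Fdot)$ wherever $\psi\geq c$, then restriction to $\{\psi\leq c\}$ is an isomorphism on hypercohomology.
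\end{itemize}

We also make an observation. Let $h$ be a function on $M$, and let $Q$ be a closed convex subset of a vector space $N$. Near any point where $\Fdot$ is a pull-back from $M$, so is $\Phi_h\Fdot$, and the natural map
\begin{equation}\label{eq:cut}
(\Phi_h\Fdot)_{V(h)\times Q}\longrightarrow\Phi_h(\Fdot_{M\times Q})
\end{equation}
is an isomorphism. This is seen on stalks, since the hypercohomology of a pull-back over $O\times Q'$, with $O$ open, is the same for all non-empty compact convex $Q'$.

\medskip

For $S\in\strat$ and an analytic function $h$, let $\Lambda_S:=\overline{T^*_S\U}$, and let $\Lambda^h_S$ be the closure of the relative conormal space $T^*_{h_{|_S}}\U=T^*_S\U+\C\,dh$. Both are invariant under $\C^*$, and $\Lambda_S+\C\,dh\subseteq\Lambda^h_S$. We let $\Lambda:=\ms(\Adot)$.

By a {\it partition} of an analytic subset of $X$ near a point $z$, we mean a finite decomposition into complex submanifolds, called {\it pieces}, each of which is a difference of analytic sets and lies in one stratum. We use three facts about stratifications.

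\begin{itemize}
\item[(E)] (Stratified Morse theory: \cite{stratmorse}, II.6.A; \cite{schurbook}, Chapter 5; \cite{micromorse}, Theorem 4.13.) The set $\Lambda$ is the union of the $\Lambda_S$ with $S$ visible. Suppose that $\im dh$ meets $T^*_S\U$ transversely at $d_zh$, and that $d_zh$ is {\it non-degenerate}, i.e., lies in no other $\Lambda_{S'}$. Then $\Phi^k_h(\Adot)_z\cong m^k_S(\Adot)$.

\item[(F)] (Whitney's condition (a), and curve selection.) A covector in any $\Lambda_S$ which is based on a piece is conormal to that piece. Near $z$, the restriction to a piece of an analytic function vanishing at $z$, or of the squared distance from $z$, has no critical points outside its zero set.

\item[(G)] (Thom's $a_h$ condition: \cite{hironaka}, \S5.) Near $z$, there is a partition of $X\cap V(h)$ such that a covector in any $\Lambda^h_S$ which is based on a piece is conormal to that piece. This property passes to refinements.
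\end{itemize}

The direct sums in the theorem all come from the following elementary lemma.

\begin{lem}\label{lem:disk}
Let $D$ be a closed disk in $\C$, with coordinate $w$, and let $p$ be an interior point.
\begin{enumerate}
\item If $\Gdot$ is locally constant near $D$, outside a finite set $\Sigma$ of interior points, then
$$\hyp^k(D,p;\Gdot)\cong\bigoplus_{c\in\Sigma-\{p\}}\Phi^k_w(\Gdot)_c.$$
\item Let $M$ be a manifold, and let $\Gdot$ be defined near $D\times M$. Suppose that $\Gdot$ is locally constant near $(\partial D\cup\{p\})\times M$, and that every non-zero covector in $\ms(\Gdot)$ has a non-zero $dw$-component. Then the push-forward of $\Gdot_{(D-\{p\})\times M}$ to $M$ is locally constant.
\end{enumerate}
\end{lem}

\begin{proof}
Join $p$ to each $c\in\Sigma-\{p\}$ by a polygonal arc in the interior of $D$ which arrives at $c$ horizontally from the left. Choose these arcs to be disjoint except at $p$, and let $Y$ be their union with $p$. A locally constant complex on a half-open interval has no compactly supported cohomology. As $D-Y$ is homeomorphic to $S^1\times(0,1]$, it follows that $\hyp^k(D,p;\Gdot)\cong\hyp^k_c(Y-\{p\};\Gdot)$, which is the direct sum of the $\hyp^k_c((p,c];\Gdot)$. For the same reason, we may replace the arc $(p,c]$ by $(c',c]$, with $c'$ just to the left of $c$. This leaves the relative cohomology of the map $\Gdot_c\to\Gdot_{c'}$, which is $\Phi^k_w(\Gdot)_c$.

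For Item 2, note that $\Gdot_{(D-\{p\})\times M}$ is locally a pull-back from $\C$ near $(\partial D\cup\{p\})\times M$. Hence, its non-zero covectors also have non-zero $dw$-components. Now apply (A) and (B).
\end{proof}

\begin{lem}\label{lem:isolated}
Let $z$ be an isolated critical point, for $\Adot$, of an analytic function $h$. For visible $S$, let $\mu_S:=(\Lambda_S\cdot\im dh)_{d_zh}$. Then $\Phi^k_h(\Adot)_z\cong\bigoplus_S m^k_S(\Adot)\otimes R^{\mu_S}$.
\end{lem}

\begin{proof}
Assume that $h(z)=0$. Let $r$ be the squared distance from $z$, and let $K$ be a small closed ball around $z$, containing no other critical point. By (F), applied to a partition of $X\cap V(h)$, no non-trivial combination of $dr$ and $dh$ lies in $\Lambda$ over $\partial K\cap V(h)$. By compactness, there are $\delta>0$ and a small ball $M$ of linear forms $\lf$, centered at $0$, such that the same is true of $h_\lf:=h+\lf$ over $\partial K\cap\{|h_\lf|<3\delta\}$. Shrink $M$ so that the critical points of $h_\lf$ in $K$ are close to $z$ and satisfy $|h_\lf|<\delta/2$.

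Pull $\Adot_K$ back to $\U\times M$, and let $\Gdot$ be its push-forward by $(z',\lf)\mapsto(h_\lf(z'),\lf)$. By (A), (B), and (C), a non-zero covector in $\ms(\Gdot)$ at $(w,\lf)$, with $|w|<3\delta$, has a non-zero $dw$-component, and comes from a critical point of $h_\lf$ in the interior of $K$. Both parts of Lemma~\ref{lem:disk}, with $D=\{|w|\leq2\delta\}$ and $p=\delta$, now give
$$
\Phi^k_h(\Adot)_z\cong\bigoplus_{z'}\Phi^k_{h_\lf}(\Adot)_{z'},
$$
where $z'$ runs over those critical points. Near $d_zh$, the map $\Lambda_S\to\C^{n+1}$ given by $\xi\mapsto\xi-dh$ is finite of degree $\mu_S$. So, for generic $\lf$, $\im dh_\lf$ meets $\Lambda_S$ there in $\mu_S$ points, each a transverse intersection at a non-degenerate covector of $T^*_S\U$. Apply (E).
\end{proof}

\section{The Relative Polar Curve and its Image}\label{sec:polar}

\begin{defn}[\cite{enrichpolar}, \cite{vanvan}]\label{def:polar}
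For $S\in\strat^f_\0(\Adot)$, the {\bf relative polar set} of $S$ is $\{z\ |\ d_zg\in\Lambda^f_S\}$. We write $\Gamma=\big|\Gamma_{f,\tilde g}(\Adot)\big|$ for the union of these sets. When the polar set of $S$ is a curve, the {\bf relative polar curve} $\Gamma^1_{f,\tilde g}(S)=\sum_Cp_C(S)[C]$ is the projection to $\U$ of the cycle $\Lambda^f_S\cdot\im dg$.
\end{defn}

In this section, we assume that $\dim_\0V(f)\cap\Gamma\leq0$. Since $\dim\Lambda^f_S=n+2$, the polar sets have no isolated points. Thus, the germ of $\Gamma$ is a finite, possibly empty, union of branches $C$, none of which lies in $V(f)$.

Let $r(z):=|z|^2$. Choose a partition of $X$ near $\0$ in which $\{\0\}$, $\Gamma$, $X\cap V(f)$, and $X\cap V(g)$ are unions of pieces, and which satisfies (G) for both $f$ and $g$. Replace $\U$ by a ball $\{r<2\epsilon\}$ so small that the following hold: each stratum which meets it has $\0$ in its closure; (F) holds throughout it for $f$, $g$, and $r$; and $\Gamma-\{\0\}$ is a smooth curve which misses $V(f)$. The pieces in $\Gamma-\{\0\}$ are then open in $\Gamma$, and $df$ is nowhere zero on them.

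\begin{lem}\label{lem:covectors}
\
\begin{enumerate}
\item Suppose that $\alpha\,df+\beta\,dg\in\Lambda$ at a point $z\notin V(f,g)$, with $(\alpha,\beta)\neq(0,0)$. Then either $f(z)=\beta=0$, or $z\in\Gamma$ and this covector is conormal to $\Gamma$.
\item Each $z\in V(f,g)-\{\0\}$ has a neighborhood over which $\Lambda$ contains no covector of the form $dr+\alpha\,df+\beta\,dg$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $z\in X$. Let $W$ be the piece containing $z$.

In Item 1, the covector is conormal to $W$. If $f(z)=0$, then $df$ vanishes on $T_zW$ while $dg$ does not, and so $\beta=0$. If $f(z)\neq0$, then $df$ does not vanish on $T_zW$, and so $\beta\neq0$. In this case, $d_zg\in\Lambda_S+\C\,df$ for some $S\in\strat^f_\0(\Adot)$. Hence, $z\in\Gamma$, and $W$ is open in $\Gamma$.

If Item 2 fails, there are a visible $S$ and points $z_i\to z$ at which $dr+\alpha_i\,df+\beta_i\,dg\in\Lambda_S$. If $f$ is constant on $S$, then $dr\in\Lambda^g_S$ at each $z_i$, and hence at $z$. Otherwise, we use that $dr+\beta_i\,dg\in\Lambda^f_S$. The $\beta_i$ are bounded, for if not, dividing by them would give $d_zg\in\Lambda^f_S$, whereas $z\notin\Gamma$. Thus, $dr+\beta\,dg\in\Lambda^f_S$ at $z$, for some $\beta$. In both cases, since $W\subseteq V(f,g)$, (G) implies that $d_zr$ is conormal to $W$. This contradicts (F).
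\end{proof}

Let $T:=(f,g)$, and use $(u,v)$ for the coordinates on its target.

\begin{lem}\label{lem:mult}
Let $z\neq\0$ lie on a branch $C$ of $\Gamma$. Let $h=\Pi\circ T$, where $\Pi$ is analytic and $\Pi_v:=\partial\Pi/\partial v$ is non-zero at $T(z)$, and suppose that $h_{|_C}$ is not constant. Then, for all $S\in\strat^f_\0(\Adot)$,
$$(\Lambda_S\cdot\im dh)_{d_zh}=p_C(S)\,\ord_zd(h_{|_C}).$$
\end{lem}

\begin{proof}
We work outside $V(f)$. There, the covectors in $\Lambda_S$ are conormal to the pieces, and $df$ is not. As $\Lambda_S$ is closed and conic, the map $(\xi,t)\mapsto\xi+t\,df$ is therefore injective and proper on $\Lambda_S\times\C$, with image $\Lambda^f_S$. By the projection formula, the equation $\xi+t\,df=dg$ cuts out on $\Lambda_S\times\C$, over a neighborhood of $z$, the cycle $p_C(S)[C']$, where $C'$ is the copy of $C$ given by
\begin{equation}\label{eq:lift}
t=\frac{d(g_{|_C})}{d(f_{|_C})},\qquad\xi=dg-t\,df.
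\end{equation}
Now impose the further equation $t+(\Pi_u/\Pi_v)\circ T=0$. On $C'$, its left side is $d(h_{|_C})/d(f_{|_C})$ times a unit, and so the intersection number is $p_C(S)\ord_zd(h_{|_C})$. If we impose this equation first, it eliminates $t$, and leaves the equation $\xi=dh/(\Pi_v\circ T)$ on $\Lambda_S$. Multiplication by a unit preserves $\Lambda_S$, so the same number is $(\Lambda_S\cdot\im dh)_{d_zh}$.
\end{proof}

Let $K:=\{r\leq\epsilon\}$, $\Bdot:=RT_*(\Adot_K)$, and $\Delta:=T(\Gamma\cap K)$. Near the origin, $\Delta$ is a curve, or is empty; $\Delta-\{\0\}$ is smooth and misses $V(u)$; and $T:\Gamma-\{\0\}\to\Delta-\{\0\}$ is a local isomorphism.

\begin{prop}\label{prop:push}
\
\begin{enumerate}
\item There is a neighborhood $\Omega$ of $\0\in\C^2$ with two properties. Over $T^{-1}(\Omega)$, every covector $\alpha\,df+\beta\,dg$ in $\ms(\Adot_K)$ lies in $\Lambda$. Over $\Omega-\{\0\}$, every non-zero covector in $\ms(\Bdot)$ is based on, and conormal to, the curve $V(u)\cup\Delta$.
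\item $(\Phi_v\Phi_u\Bdot)_\0\cong(\Phi_g\Phi_f\Adot)_\0$, and $(\Phi_{\sigma u+\lambda v}\Bdot)_\0\cong(\Phi_{\sigma f+\lambda g}\Adot)_\0$ for all $\sigma$ and $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F), $dr\notin\Lambda$ along $\partial K$. By (C), if $\alpha\,df+\beta\,dg\in\ms(\Adot_K)$ at a point of $\partial K$, then $c\,dr+\alpha\,df+\beta\,dg\in\Lambda$ for some $c\geq0$. By Lemma~\ref{lem:covectors}(2) and compactness, $c=0$ wherever $|T|$ is small. This is the first property. The second follows from (A) and Lemma~\ref{lem:covectors}(1).

For Item 2, let $\Fdot$ be the push-forward of $\Adot$ by the proper map $(T,r):\U\to\C^2\times(-\infty,2\epsilon)$. Then $\Bdot$ is the push-forward of $\Fdot_{\C^2\times(-\infty,\epsilon]}$ to $\C^2$. By Lemma~\ref{lem:covectors}(2), (A), and (B), $\Fdot$ is a pull-back from $\C^2$ near each point of $\{\0\}\times(0,2\epsilon)$. Let $\Phi$ denote either $\Phi_v\Phi_u$ or $\Phi_{\sigma u+\lambda v}$. Then $\Phi\Fdot$ is locally constant on that interval, and \eqref{eq:cut} gives
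$$
H^k(\Phi\Bdot)_\0\cong\hyp^k\big(\{\0\}\times[0,\epsilon];\Phi\Fdot\big)\cong H^k(\Phi\Fdot)_{(\0,0)}.
$$
The fiber of $(T,r)$ over $(\0,0)$ is the single point $\0$, so the last module is the corresponding stalk cohomology for $\Adot$.
\end{proof}

By Item 1 and (B), $\Bdot$ is locally constant off $V(u)\cup\Delta$, and along this curve away from $\0$. Its stalk cohomology is finitely generated, being the hypercohomology of $\Adot$ on compact semianalytic sets. So $\Bdot$ is constructible on $\Omega$, and (E) applies to it.

\section{The Vanishing Vanishing Theorem}\label{sec:main}

\begin{thm}[Massey, \cite{vanvan}]\label{thm:main}
If $\dim_\0V(f)\cap\big|\Gamma_{f,\tilde g}(\Adot)\big|\leq0$, then, for all but finitely many $[\sigma:\lambda]\in\Proj^1$ and all $k\in\Z$,
$$
H^k(\phi_g[-1]\phi_f[-1]\Adot)_\0\cong H^k(\phi_{\sigma f+\lambda g}[-1]\Adot)_\0\ \oplus\bigoplus_{S\in\strat^f_\0(\Adot)}\big(m^k_S(\Adot)\otimes R^{\hat\delta_{f,\tilde g}(S)}\big).
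$$
If $\lf$ is a generic linear form, and $\delta_S:=\big(\Gamma^1_{f,\lf}(S)\cdot V(f)\big)_\0-\big(\Gamma^1_{f,\lf}(S)\cdot V(\lf)\big)_\0$, then
$$
H^k(\phi_\lf[-1]\phi_f[-1]\Adot)_\0\cong m^k_{\{\0\}}(\Adot)\ \oplus\bigoplus_{S\in\strat^f_\0(\Adot)}\big(m^k_S(\Adot)\otimes R^{\delta_S}\big)
$$
and, when $R$ is a domain,
$$c_\0(\phi_f[-1]\Adot)=c_\0(\Adot)+\sum_{S\in\strat^f_\0(\Adot)}\delta_S\,c_S(\Adot).$$
\end{thm}

\begin{proof}
For $s>0$, let $D_s$ be the closed disk with center $s$ and radius $2s$. Fix $\eta>0$ such that $\{0\}\times D_\eta\subseteq\Omega$. We will take $\rho>0$ to be sufficiently small. Let
$$
x:=1-u/\rho,\qquad y:=1-v/\eta,\qquad\Pi:=xy,\qquad h:=\Pi\circ T,
$$
and let $P:=D_\rho\times D_\eta=\{|x|\leq2,\ |y|\leq2\}\subseteq\Omega$.

\medskip

\noindent{\it Step 1: The iterated vanishing cycles are the cohomology modulo $V(\Pi)$.}

Let $\Gdot:=Ru_*\big(\Bdot_{\C\times(D_\eta-\{\eta\})}\big)$. For small $u\neq0$, the curve $\Delta$ avoids the points with $v\in\partial D_\eta\cup\{\eta\}$, and $du$ is not conormal to $\Delta$. By Lemma~\ref{lem:disk}(2), $\Gdot$ is locally constant on a punctured neighborhood of $0$.

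Near each point of $V(u)-\{\0\}$ in $\Omega$, $\Bdot$ is a pull-back from the $u$-line. Thus, $\Phi_u\Bdot$ is locally constant there, and \eqref{eq:cut} applies with $Q=D_\eta$ and with $Q=\{\eta\}$. Using Lemma~\ref{lem:disk}(1) once in each variable, we obtain
\begin{equation}\label{eq:pair}
\begin{split}
H^k(\Phi_v\Phi_u\Bdot)_\0&\cong\hyp^k(D_\eta,\eta;\Phi_u\Bdot)\cong\Phi^k_u(\Gdot)_0\\
&\cong\hyp^k(D_\rho,\rho;\Gdot)\cong\hyp^k\big(P,P\cap V(\Pi);\Bdot\big).
\end{split}
\end{equation}

\medskip

\noindent{\it Step 2: The product along a polar branch.}

Let $C$ be a branch of $\Gamma$, and write $a=a_C$ and $b=b_C$. Parameterize $C$ so that $f=\tau^a$, and substitute $\tau=\rho^{1/a}\theta$. Along $C$,
$$
x=1-\theta^a,\qquad y=1-g(\rho^{1/a}\theta)/\eta.
$$
As $\rho\to0$, we have $y\to1$ and $h\to1-\theta^a$, together with their derivatives, uniformly for bounded $\theta$. So, for small $\rho$, the part of $C\cap K$ over $P$ is the fixed compact set $\{|1-\theta^a|\leq2\}$, on whose boundary $dx/d\theta\neq0$. Consequently,
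\begin{equation}\label{eq:boundary}
\text{on }\Delta\cap\partial P,\qquad|y|<2,\qquad|\Pi|>7/4,\qquad\text{and }|dy/y|<|dx/x|\text{ along }\Delta.
\end{equation}

By Hurwitz's theorem, $dh/d\theta$ has $a-1$ zeros in this compact set, and they tend to $0$ with $\rho$. The order of $h-1$ at $\theta=0$ is $\min\{a,b\}$; when $a=b$, there is no cancellation, since the coefficient of $\theta^a$ tends to $-1$. Let $Z$ be the finite set of zeros of $d(h_{|_\Gamma})$ in $(\Gamma-\{\0\})\cap K\cap T^{-1}(P)$. We conclude that
\begin{equation}\label{eq:count}
\sum_{z\in Z\cap C}\ord_zd(h_{|_C})=a_C-\min\{a_C,b_C\}.
\end{equation}
For small $\rho$, $Z$ lies in the interior of $K$, and $|h-1|<1/2$ on $Z$.

\medskip

\noindent{\it Step 3: The direct sum.}

Let $\Sigma:=\{\0\}\cup T(Z)$. Where $\Pi\neq0$, the covector $d\Pi=y\,dx+x\,dy$ is non-zero, and is not conormal to $V(u)$. By Proposition~\ref{prop:push}(1), at interior points of $P$ outside $\Sigma\cup V(\Pi)$, no non-zero multiple of $d\Pi$ lies in $\ms(\Bdot)$.

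Now consider $\partial P$. Its outward conormals are $\nu=\alpha\,dx/x+\beta\,dy/y$ with $\alpha,\beta\geq0$, where the first term is present only if $|x|=2$, and the second only if $|y|=2$. We claim that $\ms(\Bdot)$ contains no non-zero $\nu$ and, where $\Pi\neq0$, no covector
$$\nu+d\Pi/\Pi=(1+\alpha)\,dx/x+(1+\beta)\,dy/y.$$
Off $V(u)\cup\Delta$, this holds because these covectors are non-zero. On $V(u)$, we have $\alpha=0$, and they restrict to positive multiples of $dy/y$. On $\Delta$, we have $\beta=0$, and their restrictions are non-zero by \eqref{eq:boundary}. This proves the claim.

By (C), therefore, $d|\Pi|^2\notin\ms(\Bdot_P)$ wherever $|\Pi|\geq3/2$. If $D:=\{|w|\leq3/2\}$, then (D) gives
$$
\hyp^k\big(P,P\cap V(\Pi);\Bdot\big)\cong\hyp^k\big(D,0;R\Pi_*(\Bdot_P)\big).
$$
A point of $\partial P$ with $0<|\Pi|<7/4$ lies on only one face of $P$, and lies on neither $V(u)$ nor $\Delta$. At such a point, $\ms(\Bdot_P)$ consists of multiples of just one of $dx$ and $dy$, and so contains no non-zero multiple of $d\Pi$. By (A) and (B), $R\Pi_*(\Bdot_P)$ is locally constant near $D$, outside $\{0\}\cup\Pi(\Sigma)$. We apply Lemma~\ref{lem:disk}(1), commute the vanishing cycles with $R\Pi_*$, and use \eqref{eq:pair} and Proposition~\ref{prop:push}(2). The result is
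\begin{equation}\label{eq:sum}
H^k(\Phi_g\Phi_f\Adot)_\0\cong\Phi^k_\Pi(\Bdot)_\0\ \oplus\bigoplus_{q\in T(Z)}\Phi^k_\Pi(\Bdot)_q.
\end{equation}

\medskip

\noindent{\it Step 4: The summands.}

A non-zero covector $\sigma\,du+\lambda\,dv$ at the origin is non-degenerate for $\Bdot$ unless it annihilates one of the finitely many tangent lines of $V(u)\cup\Delta$. In particular, $d_\0\Pi=-du/\rho-dv/\eta$ is non-degenerate for small $\rho$. By (E) and Proposition~\ref{prop:push}(2), for all but finitely many $[\sigma:\lambda]$,
$$
\Phi^k_\Pi(\Bdot)_\0\cong m^k_{\{\0\}}(\Bdot)\cong\Phi^k_{\sigma u+\lambda v}(\Bdot)_\0\cong\Phi^k_{\sigma f+\lambda g}(\Adot)_\0.
$$

By Proposition~\ref{prop:push}(1) and Lemma~\ref{lem:covectors}(1), the critical points of $h$ for $\Adot_K$ over a neighborhood of $T(Z)$ all lie in $Z$. Commuting the vanishing cycles with $RT_*$, we see that the remaining terms of \eqref{eq:sum} add up to $\bigoplus_{z\in Z}\Phi^k_h(\Adot)_z$. At each $z\in Z$, we have $\Pi_v=-x/\eta\neq0$. Also, $f(z)\neq0$, so every visible stratum with $z$ in its closure belongs to $\strat^f_\0(\Adot)$. Lemmas~\ref{lem:isolated} and \ref{lem:mult}, together with \eqref{eq:count}, show that this sum consists of
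$$\sum_Cp_C(S)\big(a_C-\min\{a_C,b_C\}\big)=\hat\delta_{f,\tilde g}(S)$$
copies of each $m^k_S(\Adot)$. This proves the general formula.

\medskip

\noindent{\it Generic linear form case.}

Take a partition of $X\cap V(f)$ as in (G). If $W$ is a piece or a stratum of positive dimension, the fiber of $\overline{T^*_W\U}$ over $\0$ is a proper algebraic cone. Let $g=\lf$, where $d_\0\lf$ lies outside these finitely many cones. Near $\0$, $d\lf$ is conormal to no piece of positive dimension, and so (G) gives $\dim_\0V(f)\cap\Gamma\leq0$.

If a branch $C$ of the polar curve of $S$ had $b_C>a_C$, then $t$ in \eqref{eq:lift} would tend to $0$ at the origin, and we would have $d_\0\lf\in\Lambda_S$. Hence, $b_C\leq a_C$ for all $C$, and $\hat\delta_{f,\lf}(S)=\delta_S$. For generic $[\sigma:\lambda]$, the covector $\sigma\,d_\0f+\lambda\,d_\0\lf$ also avoids the cones, so that $\Phi^k_{\sigma f+\lambda\lf}(\Adot)_\0\cong m^k_{\{\0\}}(\Adot)$ by (E). This proves the second formula. For generic $\lf$, its left side is $m^k_{\{\0\}}(\phi_f[-1]\Adot)$, and taking the alternating sum of the ranks gives the third.
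\end{proof}

\begin{rem}
Step 4 tells us which members of the pencil may be used. It is enough that $\lambda\neq0$ and that $\big(C\cdot V(\sigma f+\lambda g)\big)_\0=\min\{a_C,b_C\}$ for every branch $C$ of $\Gamma$. Nowhere did we need the critical points of $\sigma f+\lambda g$, or of $h$, inside $V(f,g)$ to be isolated: all of them lie over the origin of the plane.
\end{rem}

\end{document}
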